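\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\numberwithin{equation}{section}

\def\tr{\operatorname{tr}}
\def\e{\mathbf e}

\begin{document}

\title[Equi-isoclinic planes in odd dimension]{Equi-isoclinic planes in odd dimension: the Lemmens--Seidel bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A family of equi-isoclinic planes in $\mathbb R^n$ with parameter $1/(n-1)$ has at most $n$ members. We show that this bound is attained for more than $24\%$ of the integers $n$ in each odd class modulo $4$, using the sum of two anticommuting operators, one linear and one antilinear. We also construct a complex symmetric conference matrix of every even order $m$ such that $m-1$ is a sum of two squares.
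\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $n\ge 3$ be an integer and let $P_1,\dots,P_v$ be the orthogonal projections of $\mathbb R^n$ onto $v$ planes. The planes are {\em equi-isoclinic} with parameter $\lambda$ if $P_iP_jP_i=\lambda P_i$ whenever $i\ne j$. Lemmens and Seidel \cite{LS} introduced this generalisation of equiangular lines, bounded $v$ in terms of $n$ and $\lambda$, and began the study of the cases of equality. Those cases, now called equi-isoclinic tight fusion frames, are optimal packings of the Grassmannian (see \cite{FIJM1}). For $\lambda=1/(n-1)$ the bound reads $v\le n$, and the problem is to find the dimensions in which it is attained. We call them {\em admissible}. The corresponding problem for lines is the existence problem for real symmetric conference matrices.

Two sources of admissible dimensions are known. When $n$ is even one can take the real planes underlying an equiangular tight frame of $n$ vectors in $\mathbb C^{n/2}$; we refer to \cite{IJM,Gl} for constructions of such frames. For any $n$ one can start from a complex symmetric conference matrix of order $n$. Et-Taoui \cite{ET} built such matrices when $n$ is a prime power congruent to $1$ modulo $4$. They also exist when $n-1$ is a prime power at least $4$, by work of Blokhuis, Brehm and Et-Taoui \cite{BBE} and of Fickus, Iverson, Jasper and Mixon \cite[Theorem 5.2]{FIJM1}, \cite{FIJM2}. To our knowledge, the odd dimensions known to be admissible are all congruent to $1$ modulo $4$, and they form a set of density zero.

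\medskip

We prove here that $qt$ is admissible whenever $t\ge3$ is odd and cube-free and $q$ is a prime power congruent to $1$ modulo $4$ with
$$
q\ \ge\ 6\cdot 2^{\omega(t)}\,t^{3/2}\log t,
$$
where $\omega(t)$ is the number of primes dividing $t$. It follows that the admissible dimensions have relative lower density greater than $0.24$ among the integers congruent to $1$ modulo $4$, and also among those congruent to $3$ modulo $4$. This falls short of a determination of all admissible dimensions. In particular we have nothing to say about primes congruent to $3$ modulo $4$.

The cosine of the angle between two of our planes, multiplied by an element of $\mathrm O(2)$, describes their relative position. Equiangular tight frames use only rotations for these elements, and symmetric conference matrices use only reflections. We use both. This allows us to fill the zeros of a Kronecker product with a term that anticommutes with it, and what remains is a system of trigonometric equations with as many unknowns as equations.

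\bigskip

In the first section we carry out this reduction (Theorem \ref{Thmethod}). The second section concerns the conference matrices that serve as input: we recall those of Et-Taoui, and we show that the classical necessary condition for a real symmetric conference matrix is sufficient for a complex one (Theorem \ref{Theven}). In the third section we solve the trigonometric system by deforming a Gaussian. The last section contains the main result (Theorem \ref{Thmain}), the density estimate (Theorem \ref{Thdensity}) and an explicit family, which starts with fifteen planes in $\mathbb R^{15}$.

\section{Framework and method}

\subsection{Planes and quadratic relations}

We first recall the bound and the Gram matrix description of the case of equality, following \cite{LS}. For $v$ equi-isoclinic planes in $\mathbb R^n$, the symmetric matrix $\Sigma=\sum_iP_i$ satisfies $\tr\Sigma=2v$ and $\tr\Sigma^2=2v+2v(v-1)\lambda$. The inequality $(\tr\Sigma)^2\le n\tr\Sigma^2$ gives
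$$
2v\le n\bigl(1+(v-1)\lambda\bigr).
$$
For $\lambda=1/(n-1)$ this is $v(n-2)\le n(n-2)$, that is, $v\le n$.

\begin{Definition}
An integer $n\ge3$ is {\em admissible} if $\mathbb R^n$ contains $n$ equi-isoclinic planes with parameter $1/(n-1)$.
\end{Definition}

Let $S=(S_{ij})$ be a real symmetric matrix of order $2n$, written in blocks of order $2$, such that
\begin{equation}\label{signature}
S_{ii}=0,\qquad S_{ij}\in\mathrm O(2)\ \text{ for } i\ne j,\qquad S^2=(n-1)I.
\end{equation}
The matrix $I+S/\sqrt{n-1}$ has eigenvalues in $\{0,2\}$ and trace $2n$, so it is positive semidefinite of rank $n$. We write it as $\Phi^T\Phi$, with $\Phi=(\Phi_1\ \cdots\ \Phi_n)$ and each $\Phi_i$ of size $n\times2$. Then $\Phi_i^T\Phi_i=I$, so $P_i=\Phi_i\Phi_i^T$ is the projection onto a plane. For $i\ne j$ we have
$$
P_iP_jP_i=\frac1{n-1}\,\Phi_iS_{ij}S_{ij}^T\Phi_i^T=\frac1{n-1}\,P_i .
$$
We record this:

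\begin{Lemma}\label{gram}
If $n\ge 3$ and a real symmetric matrix satisfies \eqref{signature}, then $n$ is admissible.
\end{Lemma}

\subsection{Linear and antilinear parts}

We identify $\mathbb R^{2n}$ with $\mathbb C^n$, equipped with the real part of the standard Hermitian form. Given a Hermitian matrix $L$ and a complex symmetric matrix $M$, the real-linear operator
$$
Sz=Lz+M\bar z\qquad(z\in\mathbb C^n)
$$
is symmetric, and
\begin{equation}\label{square}
S^2z=(L^2+M\overline M)\,z+(LM+M\overline L)\,\bar z .
\end{equation}
Its block $S_{ij}$ belongs to $\mathrm O(2)$ as soon as one of $L_{ij}$, $M_{ij}$ is zero and the other has modulus $1$.

A {\em complex symmetric conference matrix} of order $m\ge2$ is a symmetric matrix $T$ with zero diagonal and all other entries of modulus $1$, such that $T\overline T=(m-1)I$. Taking $L=0$ and $M=T$ we recover the passage from such matrices to planes used in \cite{ET}.

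\subsection{The product construction}

We fix such a matrix $T$ and an abelian group $G$ of odd order $t\ge3$. We consider two functions on $G$:
\begin{itemize}
\item an even function $h$, with complex values of modulus $1$;
\item an odd function $k$, with $k(x)=\pm1$ for $x\ne0$.
\end{itemize}
The matrices $H=(h(x-y))_{x,y\in G}$ and $K=(k(x-y))_{x,y\in G}$ commute. The first is symmetric, the second is real and skew-symmetric. We put
\begin{equation}\label{LM}
L=iK\otimes I_m,\qquad M=H\otimes T .
\end{equation}

Consider the entries in row $(x,j)$ and column $(y,j')$. If $j\ne j'$, that of $L$ is zero and that of $M$ has modulus $1$. If $j=j'$, that of $M$ is zero, while that of $L$ is $\pm i$ for $x\ne y$ and $0$ for $x=y$. The first two conditions in \eqref{signature} therefore hold, with $n=mt$. As for the third, the two terms in \eqref{square} are
$$
\begin{aligned}
LM+M\overline L&=i\,(KH-HK)\otimes T=0,\\
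L^2+M\overline M&=\bigl(KK^T+(m-1)HH^*\bigr)\otimes I_m .
\end{aligned}
$$
The diagonal entries of $KK^T+(m-1)HH^*$ are equal to $(t-1)+(m-1)t=n-1$, as required. To express the others we define, for a function $f$ on $G$,
$$
R_f(l)=\sum_{x\in G}f(x+l)\,\overline{f(x-l)}\qquad(l\in G).
$$
Since $t$ is odd, any difference $x-y$ can be written uniquely as $2l$, and the $(x,y)$ entries of $HH^*$ and $KK^T$ are then $R_h(l)$ and $R_k(l)$. With Lemma \ref{gram} we obtain:

\begin{Theorem}\label{Thmethod}
Assume that there is a complex symmetric conference matrix of order $m$, and that $h$ and $k$ are functions as above, on an abelian group $G$ of odd order $t\ge3$, such that
\begin{equation}\label{system}
(m-1)R_h(l)+R_k(l)=0\qquad\text{for all } l\in G\setminus\{0\}.
\end{equation}
Then $mt$ is admissible.
\end{Theorem}

The functions $R_h$ and $R_k$ are real and even, so \eqref{system} consists of $(t-1)/2$ real equations. This is also the number of parameters in $h$, up to a constant factor.

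\section{Complex symmetric conference matrices}

\subsection{Odd orders}

We recall the construction of \cite{ET}. Let $q$ be a prime power congruent to $1$ modulo $4$ and let $\chi$ be the quadratic character of $\mathbb F_q$, with $\chi(0)=0$. We write $J$ for a square matrix with all entries equal to $1$. The Paley matrix $C=(\chi(x-y))$ is symmetric and satisfies $CJ=JC=0$ and $C^2=qI-J$. Set
\begin{equation}\label{ETmatrix}
T=\frac{J-I+i\sqrt{q-2}\;C}{\sqrt{q-1}} .
\end{equation}
This matrix is symmetric, its diagonal is zero, its other entries have modulus $1$, and
$$
(q-1)\,T\overline T=I+(q-2)J+(q-2)(qI-J)=(q-1)^2I .
$$
Hence:

\begin{Proposition}[Et-Taoui]\label{oddorders}
There is a complex symmetric conference matrix of order $q$ for every prime power $q\equiv1\pmod4$.
\end{Proposition}

\subsection{Even orders}

This subsection is not needed for the results in odd dimension. The order $m$ of a real symmetric conference matrix is even, and $m-1$ must be a sum of two squares \cite{vLS}. To prove a converse over $\mathbb C$ we use the following statement, which Idel and Wolf \cite{IW} deduce from the non-displaceability of the Clifford torus \cite{BEP,Cho}:
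\begin{equation}\label{torus}
\begin{aligned}
&\textit{for every unitary matrix $U$ of order $N$ there is $z\in\mathbb C^N$ such that}\\
&\textit{all the coordinates of $z$ and of $Uz$ have modulus $1$.}
\end{aligned}
\end{equation}
The idea of applying \eqref{torus} to the Fourier transform, restricted to the functions that transform by a given character under a group of multipliers, is found in the work of Benoist \cite{Be} on cyclic groups.

Let $\mathcal O$ be $\mathbb Z[i]$ or $\mathbb Z[e^{2\pi i/3}]$, and let $w$, equal to $4$ or $6$, be the number of its units. We take $\alpha\in\mathcal O$ of norm $d>1$ prime to $w$ and set $A=\mathcal O/\alpha\mathcal O$, a group of order $d$. For a unit $u\ne1$, the norm of $u-1$ divides a power of $w$, so $u-1$ is invertible in $A$. Thus $\mathcal O^\times$ acts freely on the non-zero elements of $A$. It also acts freely on the non-trivial additive characters $\xi$ of $A$, through $\xi^u(x)=\xi(ux)$.

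Let $V$ be the space of functions $f$ on $A$ such that $f(ux)=u^2f(x)$ for all units $u$. These functions are even, and they vanish at $0$ because some unit has a non-trivial square. The unitary Fourier transform
$$
\widehat f(\xi)=d^{-1/2}\sum_{x\in A}f(x)\xi(x)
$$
maps $V$ onto the space $V'$ of functions $g$ such that $g(\xi^u)=u^{-2}g(\xi)$, and these vanish at the trivial character. On $V$ and $V'$ we take as coordinates the values at representatives of the $(d-1)/w$ free orbits. In both spaces the square of the norm is $w$ times the sum of the squared moduli of the coordinates, so the Fourier transform has a unitary matrix.

By \eqref{torus} there is $f\in V$ with $|f(x)|=1$ for $x\ne0$ and $|\widehat f(\xi)|=1$ for $\xi\ne1$. The symmetric matrix $F=(f(x-y))$ is diagonalised by the characters, so it kills the constant vector $\mathbf 1$ and satisfies $FF^*=dI-J$. It follows that
$$
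T=\begin{pmatrix}0&\mathbf 1^T\\ \mathbf 1&F\end{pmatrix}
$$
satisfies $T\overline T=dI$. The order $2$ being obvious, we have proved:

\begin{Theorem}\label{Theven}
There is a complex symmetric conference matrix of order $d+1$ whenever $d$ is an odd integer of the form $a^2+b^2$, or an integer prime to $6$ of the form $a^2+ab+b^2$, with $a,b\in\mathbb Z$.
\end{Theorem}

\section{The deformation of a Gaussian}\label{deformation}

When $m$ is large, \eqref{system} asks for a function $h$ whose correlations $R_h(l)$ are small and prescribed. Those of a Gaussian vanish, so we look for $h$ near a Gaussian.

\subsection{Definitions and notation}

We fix an odd cube-free integer $t\ge3$ and let $r$ be the product of the primes dividing $t$. We take $G=\bigoplus_{p\mid t}G_p$, where $G_p$ carries an anisotropic quadratic form $Q_p$ over $\mathbb F_p$:
\begin{itemize}
\item if $p^2\nmid t$, then $G_p=\mathbb F_p$ and $Q_p(x)=x^2$;
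\item if $p^2\mid t$, then $G_p=\mathbb F_{p^2}$ and $Q_p$ is the norm.
\end{itemize}
We define maps with values in $\frac1r\mathbb Z/\mathbb Z$ by
$$
Q(x)=\sum_{p\mid t}\frac{Q_p(x_p)}p,\qquad B(x,y)=Q(x+y)-Q(x)-Q(y).
$$
Then $Q(x)\ne0$ for $x\ne0$. The form $B$ is bilinear and $B(x,x)=2Q(x)$, so $B$ is non-degenerate. Writing $\e(y)=\exp(2\pi iy)$, the functions $x\mapsto\e(2B(x,u))$, for $u\in G$, are therefore the $t$ characters of $G$.

We will have to divide by the numbers
$$
s(l)=\sin\bigl(8\pi Q(l)\bigr)\qquad(l\ne0).
$$
Since $r$ is odd, $8Q(l)$ is the class of $j/r$ for some $j$ with $1\le j\le r-1$, and $|s(l)|=\sin(\pi j/r)\ge 2\min(j,r-j)/r$. The fibres of $Q_p$ have at most $2$ elements in the first case above and at most $p+1\le2p$ in the second. So each $j$ comes from at most $2^{\omega(t)}t/r$ elements $l$. Moreover
$$
\sum_{j=1}^{r-1}\frac1{\sin(\pi j/r)}\le r\sum_{j=1}^{(r-1)/2}\frac1j\le r\sum_{j=1}^{(r-1)/2}\log\frac{2j+1}{2j-1}=r\log r .
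$$
As $r\le t$, we get:

\begin{Lemma}\label{divisors}
We have $|s(l)|\ge2/t$ for all $l\ne0$, and
$$
\sum_{l\ne0}\frac1{|s(l)|}\le2^{\omega(t)}\,t\log t .
$$
\end{Lemma}

\subsection{The choice of $k$}

We choose $k$ at random, with one independent uniform sign for each pair $\{x,-x\}$ of non-zero elements. Fix $l\ne0$ and consider the terms $k(x+l)k(x-l)$ of $R_k(l)$. The term $x=0$ is $-1$, the terms $x=\pm l$ vanish, and $x$ and $-x$ give equal terms. Each of the remaining $(t-3)/2$ pairs $\{x,-x\}$ gives a product of two distinct signs, because $x+l\ne\pm(x-l)$.

These products are different monomials in the signs. Indeed, if $x$ and $y$ give the same monomial, then after replacing $y$ by $-y$ if necessary we have $y+l=\pm(x+l)$ and $y-l=\pm(x-l)$. Two minus signs would give $4l=0$, so one sign is a plus and $y=x$.

Distinct monomials are orthonormal, so the expectation of $R_k(l)^2$ is $1+4\cdot\frac{t-3}2\le2t$. That of $|R_k(l)|$ is then at most $\sqrt{2t}$, and Lemma \ref{divisors} yields:

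\begin{Lemma}\label{signs}
The function $k$ can be chosen so that
$$
\sum_{l\ne0}\frac{|R_k(l)|}{|s(l)|}\le\sqrt2\cdot2^{\omega(t)}\,t^{3/2}\log t .
$$
\end{Lemma}

We fix such a function for the rest of the section.

\subsection{Computation of $R_h$}

Let $E$ be the space of real even functions $a$ on $G$ with $a(0)=0$, normed by $\|a\|=\sum_u|a(u)|$. To $a\in E$ we attach
$$
\theta(x)=\sum_{u\in G}a(u)\,\e(-2B(x,u)),\qquad h(x)=\e(Q(x))\exp\bigl(i\theta(x)\bigr).
$$
The function $\theta$ is real and even, so $h$ is even and of modulus $1$. We have $Q(x+l)-Q(x-l)=2B(x,l)$ and
$$
i\bigl(\theta(x+l)-\theta(x-l)\bigr)=\sum_{u\in G}b_l(u)\,\e(-2B(x,u)),
$$
where $b_l(u)=2a(u)\sin\bigl(4\pi B(l,u)\bigr)$. Consequently
$$
R_h(l)=\sum_{x\in G}\e(2B(x,l))\exp\Bigl(\sum_{u\in G}b_l(u)\,\e(-2B(x,u))\Bigr)
=t\sum_{j\ge0}\frac{b_l^{*j}(l)}{j!},
$$
by orthogonality of characters. Here $b_l^{*j}$ is the $j$-th convolution power of $b_l$ for the counting measure. For $l\ne0$, the term $j=0$ vanishes and the term $j=1$ is $2s(l)a(l)$. Thus
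\begin{equation}\label{expansion}
R_h(l)=t\bigl(2s(l)a(l)+N(a)(l)\bigr),\qquad N(a)(l)=\sum_{j\ge2}\frac{b_l^{*j}(l)}{j!}\qquad(l\ne0).
\end{equation}
We put $N(a)(0)=0$. Since $b_l$ is real and $b_{-l}(-u)=b_l(u)$, the function $N(a)$ belongs to $E$.

Now let $a,a'\in E$ have norm at most $\rho$, and let $b'_l$ be attached to $a'$. The pointwise bounds $|b_l|\le2|a|$, $|b'_l|\le2|a'|$ and $|b_l-b_l'|\le2|a-a'|$ do not depend on $l$. Telescoping, we find
$$
\bigl|b_l^{*j}(l)-(b'_l)^{*j}(l)\bigr|\le2^j\sum_{\nu=0}^{j-1}\bigl(|a|^{*\nu}*|a-a'|*|a'|^{*(j-1-\nu)}\bigr)(l).
$$
The sum over $l$ of the right-hand side is at most $2^jj\rho^{j-1}\|a-a'\|$. We divide by $j!$ and sum over $j\ge2$:
\begin{equation}\label{lipschitz}
\|N(a)-N(a')\|\le2\,(e^{2\rho}-1)\,\|a-a'\| .
\end{equation}

\subsection{Conclusion}

By \eqref{expansion}, the system \eqref{system} holds exactly when $a$ is a fixed point of the map $\Psi:E\to E$ given by
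$$
\Psi(a)(l)=-\frac1{2s(l)}\left(\frac{R_k(l)}{(m-1)t}+N(a)(l)\right)\qquad(l\ne0).
$$
We take $\rho=1/(4t)$, so that $e^{2\rho}-1\le4\rho=1/t$. By Lemma \ref{divisors} and \eqref{lipschitz}, on the closed ball of radius $\rho$ the map $\Psi$ has Lipschitz constant at most $\frac t4\cdot\frac2t=\frac12$. It sends this ball into itself provided $\|\Psi(0)\|\le\rho/2=1/(8t)$.

Write $X=2^{\omega(t)}t^{3/2}\log t$. Since $N(0)=0$, Lemma \ref{signs} gives
$$
\|\Psi(0)\|\le\frac{\sqrt2\,X}{2(m-1)t},
$$
so it suffices that $m-1\ge4\sqrt2\,X$. This holds when $m\ge6X$, because $X>11$ and $6-4\sqrt2>1/3$. The contraction $\Psi$ then has a fixed point, and we conclude:

\begin{Proposition}\label{solution}
Let $t\ge3$ be odd and cube-free and let $m\ge6\cdot2^{\omega(t)}t^{3/2}\log t$. On a suitable abelian group of order $t$ there are an even function $h$ of modulus $1$ and an odd function $k$, with values $\pm1$ away from $0$, that satisfy \eqref{system}.
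\end{Proposition}

\section{Admissible dimensions}

\subsection{The main result}

We combine Theorem \ref{Thmethod} with Propositions \ref{oddorders} and \ref{solution}.

\begin{Theorem}\label{Thmain}
Let $t\ge3$ be an odd cube-free integer and let $m$ be the order of a complex symmetric conference matrix, for instance a prime power congruent to $1$ modulo $4$. Assume that
$$
m\ge6\cdot2^{\omega(t)}\,t^{3/2}\log t
$$
and put $n=mt$. Then the largest number of equi-isoclinic planes in $\mathbb R^n$ with parameter $1/(n-1)$ is exactly $n$.
\end{Theorem}

\subsection{Computation of the density}

We fix $c\in\{1,3\}$ and let $\mathcal T$ be the set of cube-free integers $t\ge3$ congruent to $c$ modulo $4$. By M\"obius inversion, $\mathcal T$ has density
$$
\delta=\frac14\prod_{p\ne2}\bigl(1-p^{-3}\bigr)=\frac2{7\zeta(3)} .
$$
We also fix $\eta$ with $0<\eta<2/5$. For large $x$ we consider the products $qt$, where $t\in\mathcal T$ is at most $x^\eta$ and $q$ is a prime congruent to $1$ modulo $4$ with $x^{3/5}<q\le x/t$. They are congruent to $c$ modulo $4$. They are pairwise distinct, since $q$ is the largest prime factor of $qt$. They are admissible by Theorem \ref{Thmain}, since $3\eta/2<3/5$ and $2^{\omega(t)}=O(t^\varepsilon)$ for every $\varepsilon>0$.

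By the prime number theorem for the modulus $4$, the number of these products is
$$
\bigl(1+o(1)\bigr)\sum_{t\in\mathcal T,\ t\le x^\eta}\frac{x}{2t\log(x/t)}+O\bigl(x^{\eta+3/5}\bigr).
$$
The error term is $o(x)$, and partial summation shows that the sum is asymptotic to
$$
\frac{\delta x}2\int_0^\eta\frac{du}{1-u}=\frac{\delta x}2\,\log\frac1{1-\eta}.
$$
We divide by $x/4$ and let $\eta$ tend to $2/5$. This proves:

\begin{Theorem}\label{Thdensity}
For $c=1$ and for $c=3$ we have
$$
\liminf_{x\to\infty}\ \frac{\#\{n\le x\mid n\equiv c\ (\mathrm{mod}\ 4),\ n\text{ admissible}\}}{x/4}\ \ge\ \frac{4\log(5/3)}{7\zeta(3)}\ >\ 0.24 .
$$
\end{Theorem}

\subsection{The case $t=3$}

For $G=\mathbb Z/3\mathbb Z$ the system \eqref{system} can be solved by hand, with no condition on the size of $m$. We take $k(\pm1)=\pm1$, $h(0)=1$ and $h(\pm1)=e^{i\varphi}$. Then $R_k(\pm1)=-1$ and $R_h(\pm1)=1+2\cos\varphi$, so \eqref{system} reduces to
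$$
\cos\varphi=-\frac{m-2}{2(m-1)},
$$
which always has a solution. Theorem \ref{Thmethod} and Proposition \ref{oddorders} give:

\begin{Corollary}
The dimension $3q$ is admissible for every prime power $q\equiv1\pmod4$. In particular $15$, $27$, $39$, $51$, $75$ and $87$ are admissible.
\end{Corollary}

The fifteen planes in $\mathbb R^{15}$ come from \eqref{LM}, with $\cos\varphi=-3/8$ and with the matrix \eqref{ETmatrix} for $q=5$.

\subsection{A remark on the other dimensions}

The hypothesis that $t$ is cube-free is used only to find an anisotropic form $Q$. At a non-zero isotropic vector $l$ the coefficient $s(l)$ in \eqref{expansion} would vanish. The restriction on the size of $t$ is more serious, since the argument of section \ref{deformation} treats $K$ as a small perturbation. We do not know whether all sufficiently large odd dimensions, or even almost all of them, are admissible. Finally, the operator defined by \eqref{LM} has a non-zero linear part, so Theorem \ref{Thmain} does not assert that a complex symmetric conference matrix of order $mt$ exists.

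\end{document}
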